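\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[text={0.75\paperwidth,0.75\paperheight}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{mainthm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{exs}[subsubsection]{Examples}
\newtheorem{rem}[subsubsection]{Remark}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.4em}{}[.]

\newcommand{\mT}{\mathbb{T}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sI}{\mathcal{I}}
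\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fr}{\mathfrak}
\newcommand{\sh}{^{\sharp}}
\newcommand{\ov}{\overline}
\newcommand{\dand}{\qquad\text{and}\qquad}

\begin{document}

\title{Exponentiable morphisms of Kleisli monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every powerset-enriched monad, exponentiable morphisms of Kleisli monoids are characterized by an Eilenberg--Moore structure on fibrewise hom-sets, and also by an intrinsic equation. No monoidal structure on the monad is needed. In general, no set of test algebras detects exponentiability. For the lax algebras of a strict topological theory, however, the free algebra on one generator does. This yields converses to known sufficient conditions, and a description of the exponentiable maps of approach spaces.
\end{abstract}

\section{Introduction}

By a theorem of Day and Kelly \cite{DK}, the exponentiability of a topological space amounts to the continuity of its lattice of open sets. Continuous lattices are the algebras of the filter monad \cite{Day}, and topological spaces are its Kleisli monoids \cite{Gae}. Starting from these facts, Hofmann, Mynard and Seal \cite{HMS} proved the following for a powerset-enriched monad $\mT$ with a lax monoidal structure $\kappa$:
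\begin{quote}
The box product $(-)\boxtimes X$ defined by $\kappa$ has a right adjoint precisely when the hom-sets $([X,V],\conv)$ are $\mT$-algebras, with $V$ running through an initially dense family of $\mT$-algebras.
\end{quote}
This result covers the categorical product only when that product comes from such a $\kappa$, and it does not cover exponentiable morphisms. Moreover, the single test algebra $T1$ is enough in all examples of \cite{HMS}. One may therefore hope for a statement that is closer to the classical one:
\begin{quote}
$X$ is exponentiable precisely when $([X,T1],\conv)$ is an algebra.
\end{quote}

Our first theorem removes the monoidal hypothesis and passes from objects to morphisms. It applies to every \emph{admissible lifting} of a fibre product $(-)\times_BX$ from sets to the category $\Mon(\mT)$ of $\mT$-monoids, that is, every lifting that respects the order and preserves initial homomorphisms. The box products of \cite{HMS} are admissible, and so is the pullback along an arbitrary homomorphism $X\to B$, for an arbitrary $\mT$.

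\begin{mainthm}\label{thm:A}
Let $\mT$ be a powerset-enriched monad, $B$ a $\mT$-monoid, and $(-)\boxtimes X:\Mon(\mT)/B\to\Mon(\mT)$ an admissible lifting with lax strength $s$. For any initially dense family $\sV$ of $\mT$-algebras, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(-)\boxtimes X$ has a right adjoint;
\item $([X,V],\conv)$ is a $\mT_B$-algebra for every $\mT$-algebra $V$;
\item $([X,V],\conv)$ is a $\mT_B$-algebra for every $V\in\sV$;
\item $s$ is natural and $\mu\cdot Ts\cdot s=s\cdot(\mu\times1_X)$.
\end{enumerate}
In particular, these conditions characterize the exponentiable morphisms of $\Mon(\mT)$.
\end{mainthm}

Admissibility is forced if the exponentials are to be pointwise ordered algebras (Remark~\ref{rem:optimal}). Our second theorem concerns the hoped-for statement. It is true for a large class of lax algebras, where $T1$ need not be initially dense, and it is false in general, even in the setting of \cite{HMS}.

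\begin{mainthm}\label{thm:B}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\mT$ is the presheaf monad of a strict topological theory, then a homomorphism $X\to B$ is exponentiable if and only if $([X,T1],\conv)$ is a $\mT_B$-algebra.
\item There is a lax monoidal powerset-enriched monad such that, for every set $\sV$ of algebras, some non-exponentiable $X$ makes $([X,V],\conv)$ an algebra for all $V\in\sV$.
\item For every infinite regular cardinal $\lambda$, there is a lax monoidal powerset-enriched monad with a non-exponentiable two-element $X$ that makes $([X,V],\conv)$ an algebra for all algebras $V$ with fewer than $\lambda$ elements.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, $T$ preserves finite sets and the box product is the categorical product.
\end{mainthm}

Part (1) comes with an elementary criterion (Theorem~\ref{thm:lax}), which we now compare with earlier work. Exponentiable morphisms have been described for topological spaces \cite{Nie,CHT,Ric} and for categories enriched in a quantale or quantaloid \cite{CH,CHS}. Exponentiable objects have been described for approach spaces \cite{HS}, and recently for metric spaces with Minkowski-type tensors \cite{HP}. For general theories, the results known to us are sufficient conditions on objects, due to Hofmann \cite{Hof} for the tensor product and to Clementino, Hofmann and Ribeiro \cite{CHR} for the categorical product. We show that the first condition is always necessary, and that the second is necessary when binary meets and constants are homomorphisms (Corollary~\ref{cor:objects}). We also obtain the exponentiable maps of approach spaces (Corollary~\ref{cor:App}).

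The monad $\mT_B$ is constructed in \ref{ssec:slice}, admissible liftings and lax strengths are defined in \ref{ssec:lift}, and $([X,V],\conv)$ in \ref{ssec:conv}. Section~\ref{sec:exp} contains the proofs of Theorem~\ref{thm:A} and of Theorem~\ref{thm:B}(2) and (3). Lax algebras are treated in Section~\ref{sec:app}.

\section{Monads and liftings}

The material of \ref{ssec:monads} and \ref{ssec:monoids} is essentially standard for monads on $\Set$; see \cite[Section~2]{HMS} and \cite[Chapter~IV]{HST}. We need most of it over a base, and therefore include the short proofs.

\subsection{Powerset-enriched monads}\label{ssec:monads}
Let $B$ be a set. In $\Set/B$, all order-theoretic notions are understood fibrewise, and maps are ordered pointwise. Let $\mT=(T,\mu,\eta)$ be a monad on $\Set/B$. For a $\mT$-algebra $(V,q)$ and a map $f:Y\to V$, we write $f\sh:=q\cdot Tf$, so that Kleisli composition is $g\circ f=g\sh\cdot f$.

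The monad is \emph{powerset-enriched} if the fibres of each $TY$ are complete lattices and, for all $f,g:Y\to TW$, the map $f\sh$ preserves suprema and
\[
f\le g\implies f\sh\le g\sh\ .
\]
Then $\tau(A):=\bigvee_{y\in A}\eta(y)$ is a monad morphism from the fibrewise powerset monad, and for $B=1$ one recovers the definition of \cite{HMS}. Through $\tau$, every algebra $(V,q)$ is a complete lattice, and every algebra homomorphism $h$ has a right adjoint $h^\ast$. One has $q\cdot q^\ast=1$. The displayed implication extends to $f,g:Y\to V$, because $f\sh=q\cdot(q^\ast\cdot f)\sh$.

\subsection{$\mT$-monoids}\label{ssec:monoids}
A \emph{$\mT$-monoid} is a pair $(Y,\gamma)$ with $\gamma:Y\to TY$, $\eta\le\gamma$ and $\gamma\circ\gamma\le\gamma$ (so $\gamma\circ\gamma=\gamma$). A \emph{homomorphism} $f:(Y,\gamma)\to(Z,\zeta)$ is a map with $Tf\cdot\gamma\le\zeta\cdot f$. These form the category $\Mon(\mT)$. A family of maps $f_i:Y\to(Z_i,\zeta_i)$ has the initial structure
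\[
\textstyle\bigwedge_i(Tf_i)^\ast\cdot\zeta_i\cdot f_i\ .
\]
An algebra $(V,q)$ is regarded as the $\mT$-monoid $(V,q^\ast)$. On a $\mT$-monoid $(Y,\gamma)$, we write $y\le y'$ if $\eta(y)\le\gamma(y')$. Homomorphisms preserve this relation, and on an algebra it is the lattice order.

\begin{lem}\label{lem:basic}
Let $(Y,\gamma)$, $(Z,\zeta)$ be $\mT$-monoids and $(V,q)$ a $\mT$-algebra.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A map $f:Y\to V$ is a homomorphism if and only if $f\sh\cdot\gamma\le f$, and then equality holds. For any $f$, the map $f\sh\cdot\gamma$ is the least homomorphism above $f$.
\item Algebra homomorphisms and their right adjoints are homomorphisms of $\mT$-monoids.
\item A homomorphism $i:Y\to Z$ is initial if and only if every homomorphism from $Y$ to an algebra extends along $i$ to a homomorphism. It suffices that $\gamma:Y\to TY$ extend. In particular, $\gamma$ is itself initial.
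\item Every homomorphism $h:TW\to Z$ satisfies $T(h\cdot\eta)\le\zeta\cdot h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $q\dashv q^\ast$, $f\le f\sh\cdot\gamma$ and $(f\sh\cdot\gamma)\sh\cdot\gamma=f\sh\cdot\gamma$.

(2) For $h:(V,q)\to(V',r)$, one has $h\sh\cdot q^\ast=h$ and $h\cdot(h^\ast)\sh\cdot r^\ast=(h\cdot h^\ast)\sh\cdot r^\ast\le r\cdot r^\ast=1$.

(3) Put $\gamma':=(Ti)^\ast\cdot\zeta\cdot i\ge\gamma$. If $\gamma'=\gamma$, then a homomorphism $f:Y\to V$ is extended by $f\sh\cdot(Ti)^\ast\cdot\zeta$. If a homomorphism $r$ extends $\gamma$, then $\gamma'\le\gamma\sh\cdot\gamma'=r\sh\cdot Ti\cdot\gamma'\le r\sh\cdot\zeta\cdot i=\gamma$.

(4) follows from $T\eta\le\mu^\ast$.
\end{proof}

A possibly large family $\sV$ is \emph{initially dense} if each $\mT$-monoid carries the initial structure for its homomorphisms into members of $\sV$. By (3), the free algebras form such a family.

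\begin{lem}\label{lem:sep}
Let $\mT$ be a powerset-enriched monad on $\Set$, $\sV$ an initially dense family of algebras, and $\fr y,\fr y'\in TY$. If $f\sh(\fr y)=f\sh(\fr y')$ for all maps $f:Y\to V$ with $V\in\sV$, then $\fr y=\fr y'$.
\end{lem}

\begin{proof}
Let $i:Y\to Z:=Y+\{\star\}$ be the inclusion. Then $\zeta(y):=\eta(y)$ and $\zeta(\star):=\eta(\star)\vee Ti(\fr y')$ define a $\mT$-monoid. Each homomorphism $g:Z\to V\in\sV$ satisfies $g\sh\cdot Ti(\fr y)=g\sh\cdot Ti(\fr y')\le g(\star)$, so $Ti(\fr y)\le\zeta(\star)$ by initiality. Applying $r\sh$, where $r:Z\to TY$ is $\eta$ on $Y$ and $r(\star)=\bot$, gives $\fr y\le\fr y'$. The other inequality is symmetric.
\end{proof}

\subsection{Slices}\label{ssec:slice}
From now on, $\mT$ is a powerset-enriched monad on $\Set$ and $(B,\beta)$ is a $\mT$-monoid. For a set $r:Y\to B$ over $B$, put
\[
T_BY:=\{(\fr y,b)\in TY\times B\mid Tr(\fr y)\le\beta(b)\}\ ,
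\]
a set over $B$ by the second projection. We usually suppress the component $b$. The unit of $\mT$ corestricts to $T_BY$. If $g:Y\to T_BW$ is a map over $B$, with $r':W\to B$, then
\[
Tr'\cdot g\sh(\fr y)\le(\beta\cdot r)\sh(\fr y)\le\beta\sh\cdot\beta(b)=\beta(b)
\]
for $(\fr y,b)\in T_BY$, so $g\sh$ induces a map $T_BY\to T_BW$. This defines a monad $\mT_B$ on $\Set/B$. It is powerset-enriched, since the fibres of $T_BY$ are principal down-sets of $TY$. By construction,
\[
\Mon(\mT_B)=\Mon(\mT)/B\ ,
\]
and $\mT_B=\mT$ if $B$ is the terminal $\mT$-monoid $(1,\top)$.

\begin{ex}
For the powerset monad, $B$ is a preordered set, and an element of $T_BY$ is a subset of $Y$ together with an upper bound of its image. For the filter monad, it is a filter on $Y$ together with a limit of its image, as for the fibrewise filter monads of \cite{CCM}.
\end{ex}

\subsection{Admissible liftings and lax strengths}\label{ssec:lift}
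Fix a map $p:X\to B$. A \emph{lifting} is a functor $(-)\boxtimes X:\Mon(\mT)/B\to\Mon(\mT)$ that acts as $(-)\times_BX$ on underlying sets and maps. It is \emph{admissible} if
\begin{enumerate}[label=$(A_{\arabic*})$]
\item $y\le y'$ in the fibre of $Y$ over $p(x)$ implies $(y,x)\le(y',x)$ in $Y\boxtimes X$;
\item it preserves initial homomorphisms.
\end{enumerate}
Consider maps $s_Y:T_BY\times_BX\to T(Y\times_BX)$, one for each set $Y$ over $B$. For $g:Y\to T_BW$, write $\ov g:=s_W\cdot(g\times1)$. The family $s$ is a \emph{lax strength} if
\[
(S_1)\ \ g\le g'\implies\ov g\le\ov{g'}\ ,\qquad
(S_2)\ \ \eta\le\ov\eta\ ,\qquad
(S_3)\ \ \ov g\circ\ov f\le\ov{g\circ f}
\]
for all Kleisli morphisms of $\mT_B$. Naturality is not required. Taking $f=1_{T_BY}$ and $g=\eta\cdot h$ for a map $h:Y\to W$ over $B$, one obtains only
\begin{equation}\label{eq:laxnat}
T(h\times1)\cdot s_Y\le s_W\cdot(T_Bh\times1)\ .
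\end{equation}

\begin{prop}\label{prop:strength}
The formula $(Y,\gamma)\boxtimes X:=(Y\times_BX,\ov\gamma)$ defines a bijective correspondence between lax strengths and admissible liftings. For every map $\phi$ from $Y\times_BX$ to an algebra $V$,
\begin{equation}\label{eq:least}
\text{$\phi\sh\cdot s_Y$ is the least homomorphism $h:T_BY\boxtimes X\to V$ with $\phi\le h\cdot(\eta\times1)$.}
\end{equation}
\end{prop}

\begin{proof}
Let $s$ be a lax strength. The axioms make $\ov\gamma$ a $\mT$-monoid structure, \eqref{eq:laxnat} gives functoriality, and $(S_1)$ with $(S_2)$ gives $(A_1)$. If $i:(Y,\gamma)\to(Z,\zeta)$ is initial, let the homomorphism $r:Z\to T_BY$ extend $\gamma$. Then $\ov r\circ\ov\zeta\le\ov{r\circ\zeta}=\ov r$, so $\ov r$ is a homomorphism that extends $\ov\gamma$ along $i\times1$. Lemma~\ref{lem:basic}(3) gives $(A_2)$.

Next, $s_Y\circ\ov{\mu^\ast}\le\ov{\mu\cdot\mu^\ast}=s_Y$. Hence $\phi\sh\cdot s_Y$ is one of the homomorphisms $h$ in \eqref{eq:least}. Any of them satisfies
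\[
\phi\sh\cdot s_Y\le h\sh\cdot T(\eta\times1)\cdot s_Y\le h\sh\cdot\ov{T_B\eta}\le h\sh\cdot\ov{\mu^\ast}=h\ .
\]
This proves \eqref{eq:least}, and the case $\phi=\eta$ shows that the lifting determines $s$.

Conversely, take an admissible lifting, and let $\zeta$ be the structure of $T_BY\boxtimes X$. For $\phi:Y\times_BX\to V$, let $\phi_+(z)$ be the supremum of $\phi$ on the fibre of $\eta\times1$ over $z$. By Lemma~\ref{lem:basic}(1), the least $h$ in \eqref{eq:least} is $(\phi_+)\sh\cdot\zeta$. Since $\phi_+=\phi\sh\cdot\eta_+$, statement \eqref{eq:least} holds for $s_Y:=(\eta_+)\sh\cdot\zeta$. Now $(S_2)$ is immediate, and $(S_1)$ follows from $(A_1)$ because the homomorphism $s_Y$ is monotone. For $g:Y\to T_BW$, the composite of the homomorphism $s_W\cdot(g\sh\times1)$ with $\eta\times1$ is $\ov g$. So \eqref{eq:least} gives $\ov g\sh\cdot s_Y\le s_W\cdot(g\sh\times1)$, and $(S_3)$ follows.

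It remains to see that the structure $\epsilon$ of $(Y,\gamma)\boxtimes X$ is $\ov\gamma$. As $\ov\gamma=s_Y\cdot(\gamma\times1)$ is a homomorphism above $\eta$, we have $\epsilon\le\ov\gamma$. By $(A_2)$ and Lemma~\ref{lem:basic}(3), $\epsilon=h\cdot(\gamma\times1)$ for a homomorphism $h$ on $T_BY\boxtimes X$. The homomorphism $h':=h\cdot(\gamma\sh\times1)$ satisfies $h'\cdot(\eta\times1)=h'\cdot(\gamma\times1)=\epsilon\ge\eta$. Hence $s_Y\le h'$ and $\ov\gamma\le\epsilon$.
\end{proof}

\begin{exs}\label{ex:lift}
\begin{enumerate}[label=(\arabic*)]
\item A \emph{lax monoidal} structure in the sense of \cite{HMS} is a natural transformation $\kappa:TY\times TZ\to T(Y\times Z)$ that is associative, has unit $\eta_1$, and satisfies
\[
\eta\le\kappa\cdot(\eta\times\eta)\ ,\qquad\mu\cdot T\kappa\cdot\kappa\le\kappa\cdot(\mu\times\mu)\ ,\qquad\tau(A\times C)\le\kappa(\tau A,\tau C)\ .
\]
Such a $\kappa$ is monotone \cite[2.5]{HMS}. So for $B$ terminal and a $\mT$-monoid $(X,\alpha)$, the maps $s_Y=\kappa\cdot(1\times\alpha)$ form a natural lax strength. Its lifting is the box product of \cite{HMS}.
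\item Let $\mT$ be arbitrary and $p:(X,\alpha)\to(B,\beta)$ a homomorphism. Put
\[
s_Y(\fr y,x):=(T\pi_Y)^\ast(\fr y)\wedge(T\pi_X)^\ast(\alpha(x))\ .
\]
Conditions $(S_1)$ and $(S_2)$ are clear. For $(S_3)$, one has
\[
T\pi_W\cdot\ov g\sh\cdot s_Y(\fr y,x)\le g\sh\cdot T\pi_Y\cdot s_Y(\fr y,x)\le g\sh(\fr y)\ ,
\]
and likewise $T\pi_X\cdot\ov g\sh\cdot s_Y(\fr y,x)\le\alpha\sh\cdot\alpha(x)=\alpha(x)$. The lifting is the pullback along $p$ in $\Mon(\mT)$. It has a right adjoint exactly when $p$ is an exponentiable morphism (see \cite{Nie}).
\end{enumerate}
\end{exs}

\section{Exponentiability}\label{sec:exp}

Fix an admissible lifting with lax strength $s$. We call $X$ \emph{exponentiable} if $(-)\boxtimes X$ has a right adjoint.

\subsection{Fibrewise hom-sets and convergence}\label{ssec:conv}
Let $E_b$ be the $\mT$-monoid $(1,\eta)$ placed over $b\in B$, and write $(X_b,\alpha_b):=E_b\boxtimes X$. For a $\mT$-monoid $Z$, we form the set over $B$
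\[
\textstyle[X,Z]:=\coprod_{b\in B}\Mon(\mT)(X_b,Z)\ .
\]
A map $f:Y\to[X,Z]$ over $B$ has a transpose $\hat f:Y\times_BX\to Z$. If $Y$ is a $\mT_B$-monoid, each $y\in Y$ over $b$ is a homomorphism $E_b\to Y$, and so yields a homomorphism $\iota_y=(y,-):X_b\to Y\boxtimes X$. Therefore every homomorphism $Y\boxtimes X\to Z$ is of the form $\hat f$. Evaluating an adjunction at the objects $E_b$ shows that $X$ is exponentiable if and only if each $[X,Z]$ has an \emph{exponential structure}: a $\mT_B$-monoid structure for which $f:Y\to[X,Z]$ is a homomorphism exactly when $\hat f$ is one.

For an algebra $V$ and $f:W\to[X,V]$, let
\[
\conv(f):T_BW\to[X,V]
\]
be the map whose transpose is the homomorphism $\hat f\sh\cdot s_W$. We say that \emph{$([X,V],\conv)$ is a $\mT_B$-algebra} if $\conv$ is the extension operator of an algebra structure $c$, that is, $\conv(f)=c\cdot T_Bf$ for all $f$. Necessarily $c=\conv(1)$. As in \cite{MW}, this is equivalent to
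\begin{equation}\label{eq:alg}
\conv(f)\cdot\eta=f\dand\conv(\conv(f)\cdot g)=\conv(f)\cdot g\sh
\end{equation}
for all $f$ and all $g:Y\to T_BW$. Indeed, extension operators satisfy \eqref{eq:alg}. Conversely, with $f=1$ and $c=\conv(1)$, the cases $g=\eta\cdot h$ and $g=1$ give $\conv(h)=c\cdot T_Bh$ and $c\cdot T_Bc=c\cdot\mu$.

If $s$ is natural, then $\conv(f)=\conv(1)\cdot T_Bf$ always holds. In Example~\ref{ex:lift}(1), moreover, $X_b=X$ and $\conv(1)$ is the convergence map of \cite{HMS}, so our terminology agrees with the one used there.

\subsection{Exponentials of algebras are $\mT_B$-algebras}
The computation with $c$ and $\nu$ in the next proof is adapted from \cite[3.2]{HMS}. The minimality property \eqref{eq:least} takes over the role of naturality.

\begin{thm}\label{thm:nec}
If $X$ is exponentiable, then $([X,V],\conv)$ is a $\mT_B$-algebra for every $\mT$-algebra $V$, and its order is the pointwise one.
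\end{thm}

\begin{proof}
Let $\nu$ be the exponential structure on $H:=[X,V]$, and let $\le$ denote the pointwise order of $H$. The map $c:=\conv(1_H)$ is monotone by $(S_1)$. By \eqref{eq:least}, $\conv(f)$ is the least homomorphism $h:T_BW\to(H,\nu)$ with $f\le h\cdot\eta$.

If $f:(W,\gamma)\to(H,\nu)$ is a homomorphism, then $\hat f\sh\cdot\ov\gamma=\hat f$, that is, $\conv(f)\cdot\gamma=f$. Every map is a homomorphism on $(W,\eta)$, so
\[
c\cdot\nu=1_H\dand\conv(f)\cdot\eta=f\quad\text{for all }f\ .
\]
Lemma~\ref{lem:basic}(4) now gives $T_Bf\le\nu\cdot\conv(f)$. In particular $1\le\nu\cdot c$ and $c\cdot T_Bf\le\conv(f)$. By minimality, the latter is an equality. Minimality also gives $c\cdot T_Bc=\conv(c)\le c\cdot\mu$, while
\[
c\cdot\mu\le c\cdot(\nu\cdot c)\sh=c\cdot\nu\sh\cdot T_Bc\le c\cdot\nu\sh\cdot\nu\cdot c\cdot T_Bc=c\cdot T_Bc\ .
\]
So $(H,\conv)$ is an algebra.

The join $h\sqcup h'=c(\eta(h)\vee\eta(h'))$ of this algebra is a pointwise upper bound of $h$ and $h'$. It is pointwise monotone in $(h,h')$, because $\conv(f)$ is monotone in $f$. Hence $h\sqcup h'=h'$ if and only if $h\le h'$.
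\end{proof}

\begin{rem}\label{rem:optimal}
Suppose that an arbitrary lifting has a right adjoint that sends each algebra $V$ to a pointwise ordered algebra $[X,V]$. Then the lifting is admissible. Indeed, $(A_2)$ follows by transposing the extension property of Lemma~\ref{lem:basic}(3). For $(A_1)$, the structure $\epsilon:Y\boxtimes X\to T(Y\times_BX)$ transposes to a homomorphism, which is monotone. So $y\le y'$ implies $\eta(y,x)\le\epsilon(y,x)\le\epsilon(y',x)$.
\end{rem}

\subsection{Exponentiability is equational}
For a set $W$ over $B$, define $d_W:W\times_BX\to T(W\times_BX)$ by $d_W(w,x):=T\iota_w\cdot\alpha_{p(x)}(x)$. Then $\eta\le d_W\le\ov\eta$, so $(S_3)$ gives $d_W\sh\cdot s_W=s_W$. Consider the following equations between maps into $T(W\times_BX)$, for all $W$ and all $g:Y\to T_BW$:
\[
(E_1)\ \ \ov{\eta_W}=d_W\ ,\qquad\qquad(E_2)\ \ \ov g\sh\cdot s_Y=s_W\cdot(g\sh\times1)\ .
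\]

\begin{lem}\label{lem:test}
For a $\mT$-algebra $V$, the pair $([X,V],\conv)$ is a $\mT_B$-algebra if and only if $(E_1)$ and $(E_2)$ hold after composition with $\phi\sh$, for all maps $\phi:W\times_BX\to V$.
\end{lem}

\begin{proof}
For any $\phi$, the maps $\phi\sh\cdot d_W\cdot\iota_w=(\phi\cdot\iota_w)\sh\cdot\alpha_b$ are homomorphisms. So $\phi\sh\cdot d_W=\hat f$ for some $f:W\to[X,V]$. Every $f$ arises in this way, from $\phi=\hat f$. The transpose of $\conv(f)$ is $\phi\sh\cdot d_W\sh\cdot s_W=\phi\sh\cdot s_W$. Thus the equations \eqref{eq:alg} transpose to
\[
\phi\sh\cdot\ov\eta=\phi\sh\cdot d_W\dand\phi\sh\cdot\ov g\sh\cdot s_Y=\phi\sh\cdot s_W\cdot(g\sh\times1)\ .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:law}
Equations $(E_1)$ and $(E_2)$ hold if and only if $s$ is natural and $\mu\cdot Ts\cdot s=s\cdot(\mu\times1)$. Naturality alone implies $(E_1)$.
\end{lem}

\begin{proof}
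Naturality along the maps $E_b\to W$ gives $(E_1)$. It also gives $\ov g\sh\cdot s_Y=\mu\cdot Ts_W\cdot s_{T_BW}\cdot(T_Bg\times1)$, so the stated equation implies $(E_2)$. Conversely, that equation is the case $g=1$ of $(E_2)$. For $g=\eta\cdot h$, condition $(E_1)$ gives $\ov g=d_W\cdot(h\times1)=T(h\times1)\cdot d_Y$. Then $(E_2)$ reads $T(h\times1)\cdot s_Y=s_W\cdot(T_Bh\times1)$.
\end{proof}

\begin{thm}\label{thm:suf}
If $([X,V],\conv)$ is a $\mT_B$-algebra for every $\mT$-algebra $V$, then $X$ is exponentiable.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(1), a map $f$ from $(Y,\gamma)$ to the algebra $[X,V]$ is a homomorphism if and only if $\conv(f)\cdot\gamma=f$. This transposes to $\hat f\sh\cdot\ov\gamma=\hat f$, which says that $\hat f$ is a homomorphism. So $[X,V]$ has an exponential structure.

For a $\mT$-monoid $(Z,\zeta)$, give $[X,Z]$ the initial structure for $[X,\zeta]:[X,Z]\to[X,TZ]$. Then $f:Y\to[X,Z]$ is a homomorphism if and only if $\zeta\cdot\hat f$ is one. As $\zeta$ is initial, this structure is exponential.
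\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorems \ref{thm:nec} and \ref{thm:suf} give (i)$\iff$(ii). By Lemmas \ref{lem:sep} and \ref{lem:test}, each of (ii) and (iii) is equivalent to the conjunction of $(E_1)$ and $(E_2)$. By Lemma~\ref{lem:law}, so is (iv).
\end{proof}

\begin{ex}
Without naturality, it is not enough that $\conv(1)$ be an algebra structure. Take the up-set monad of \cite[4.1]{HMS}, for which $TY$ consists of the up-closed subsets of $PY$ under reverse inclusion. Consider the categorical product with $X=(1,\eta)$, so that $s_Y(\fr y)=\fr y\cup\{Y\}$. The initially dense algebra $(2,q)$ has $q(\fr y)=0$ if and only if $\{0\}\in\fr y$. Hence $\conv(1)=q\cdot s_2=q$ is an algebra structure on $[X,2]=2$. But naturality along $1\to2$ fails at $\fr y=\varnothing$, so $X$ is not exponentiable.
\end{ex}

\subsection{Small test algebras do not suffice}
The monads of Theorem~\ref{thm:B}(2) and (3) come from one construction. For a relation $g:Z\to PW$ and $A\subseteq Z$, write $gA$ for the image of $A$. Suppose that we are given:
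\begin{itemize}
\item complete lattices $MZ$, and sup-preserving maps $g_\ast:MZ\to MW$ that are functorial and monotone in the relation $g$, and constant $\bot$ if $g$ is empty;
\item monotone products $MZ\times MW\to M(Z\times W)$, associative and with unit $\top\in M1$, such that $(g\times h)_\ast(l\times n)=g_\ast l\times h_\ast n$, and $n\le\pi_{1\ast}n\times\pi_{2\ast}n$ for $n\in M(Z\times W)$.
\end{itemize}
Regard $A\subseteq Z$ as a relation $1\to PZ$ and put $[A]:=A_\ast\top$, with $[z]:=[\{z\}]$. Then $g_\ast[A]=[gA]$, $[A]\times[C]=[A\times C]$ and $\bot\times n=\bot$. Define
\begin{gather*}
TZ:=\{(A,l)\in PZ\times MZ\mid[A]\le l\}\ ,\qquad\eta(z):=(\{z\},[z])\ ,\\
\textstyle g\sh(A,l):=\big(g_0A,\ g_{0\ast}l\vee\bigvee_{z\in A}g_1(z)\big)\quad\text{for }g=(g_0,g_1):Z\to TW\ ,\\
\kappa((A,l),(C,n)):=(A\times C,\ l\times n)\ .
\end{gather*}

\begin{lem}\label{lem:M}
These data form a lax monoidal powerset-enriched monad whose box product is the categorical product. Any elements $n_x\in MX$ with $[x]\le n_x$ define a $\mT$-monoid structure $\alpha(x):=(\{x\},n_x)$ on $X$, with the following properties.
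\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is exponentiable if and only if all maps $(-)\times n_x$ preserve suprema.
\item $([X,V],\conv)$ is an algebra if $\phi_\ast((-)\times n_x)$ preserves suprema for all $x$ and all $\phi:W\times X\to V$.
\end{enumerate}
\end{lem}

\begin{proof}
The unit laws follow from the condition $[A]\le l$. Both $h\sh\cdot g\sh$ and $(h\sh\cdot g)\sh$ send $(A,l)$ to
\[
\textstyle\big(h_0g_0A,\ h_{0\ast}g_{0\ast}l\vee\bigvee_{z\in A}h_{0\ast}g_1(z)\vee\bigvee_{w\in g_0A}h_1(w)\big)\ .
\]
In the componentwise order, the supremum of the $(A_i,l_i)$ is $(\bigcup A_i,[\bigcup A_i]\vee\bigvee l_i)$. The map $g\sh$ preserves it and is monotone in $g$, so the monad is powerset-enriched.

One has $Th(A,l)=(hA,h_\ast l)$ and $\tau(A)=(A,[A])$. Hence $\kappa$ is natural, associative and unital, and it commutes with $\eta$ and $\tau$. Monotonicity of the products gives $(\kappa\cdot(g\times h))\sh\cdot\kappa\le\kappa\cdot(g\sh\times h\sh)$, and the case $g=1$, $h=1$ is the remaining axiom. Since $\pi_{1\ast}(l\times n)\le l\times\top=l$, and similarly for $\pi_2$, the last assumption on $M$ makes $\kappa(\fr z,\fr w)$ the largest element whose projections lie below $\fr z$ and $\fr w$. So the box product is the categorical product.

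Clearly $\eta\le\alpha=\alpha\circ\alpha$, and $(E_1)$ holds by naturality. At $((A,l),x)$, both sides of $(E_2)$ have first component $g_0A\times\{x\}$. Their second components are
\[
\textstyle\bigvee_i(l_i\times n_x)\dand(\bigvee_il_i)\times n_x\ ,
\]
where the family $(l_i)$ consists of $g_{0\ast}l$ and the $g_1(y)$ with $y\in A$. Taking $g_0$ empty, one obtains every family, up to an additional member $\bot$. Now (1) follows from Theorem~\ref{thm:A} and Lemma~\ref{lem:law}, and (2) follows from Lemma~\ref{lem:test}, since $\phi\sh=q\cdot T\phi$.
\end{proof}

Let $IZ$ be the lattice of ideals of subsets of $Z$. For ideals $\sI$ and $\sJ$, let $g_\ast\sI$ and $\sI\times\sJ$ be the down-closures of $\{gA\mid A\in\sI\}$ and $\{A\times C\mid A\in\sI,C\in\sJ\}$. The map $g_\ast$ has the right adjoint $g^\ast\sJ=\{A\mid gA\in\sJ\}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
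Let $MZ$ be the set of filters of the lattice $IZ$, ordered by reverse inclusion, so that suprema are intersections. Let $g_\ast l$ be generated by the $g_\ast\sI$, and $l\times n$ by the $\sI\times\sJ$, for $\sI\in l$ and $\sJ\in n$. As $\sJ\in g_\ast l\iff g^\ast\sJ\in l$, the map $g_\ast$ preserves suprema. The other assumptions on $M$ are inherited from $I$. The filter $[A]$ consists of the ideals that contain $A$.

Given a set $\sV$, choose an infinite cardinal $\lambda$ with $|V|<\lambda$ for all $V\in\sV$. On $X:=\mathbb N\times\lambda$, the ideals
\[
\sJ_k:=\{C\subseteq X\mid|C\cap(\{j\}\times\lambda)|<\lambda\text{ for all }j<k\}\qquad(k\in\mathbb N)
\]
decrease strictly, and they contain all sets of size less than $\lambda$. Let $n$ be the filter that they generate, and put $n_x:=n$ for all $x$.

Let $\sK$ be the ideal of those subsets of $\mathbb N\times X$ whose $i$-th section lies in $\sJ_i$ for every $i$. Then $\sK\in[i]\times n$ for all $i\in\mathbb N$, so $\sK\in\bigvee_i([i]\times n)$. If $\sK$ belonged to $(\bigvee_i[i])\times n$, there would be a $k$ with $\{i\}\times C\in\sK$ for all $i$ and all $C\in\sJ_k$. This would force $\sJ_k\subseteq\sJ_{k+1}$. Hence $X$ is not exponentiable.

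Now let $\phi:W\times X\to V$ with $|V|<\lambda$. For each $A\subseteq W$, there is $C\subseteq X$ with $|C|<\lambda$ and $\phi(A\times C)=\phi(A\times X)$. Thus $\phi_\ast(\sI\times\sJ_k)=\phi_\ast(\sI\times PX)$ for all $\sI$ and $k$, so $\phi_\ast(l\times n)=\phi_\ast(l\times[X])$. This preserves suprema in $l$, because $l\times[X]=g_\ast l$ for the relation $g(w)=\{w\}\times X$. Lemma~\ref{lem:M}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(3)}]
In this proof, ideals are required to be closed under unions of fewer than $\lambda$ members. Let $MZ$ be the set of pairs $(C,\sI)$ with $\sI$ such an ideal and $C\in\sI$. The order, the maps $g_\ast$ and the products are taken componentwise. The supremum of elements $l_i=(C_i,\sI_i)$ consists of $C:=\bigcup C_i$ and the ideal generated by $C$ and the $\sI_i$. The assumptions on $M$ follow directly, and $[A]=(A,PA)$.

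Put $X:=\{0,1\}$ and $n_x:=(\{x\},PX)$. Then
\[
\textstyle\bigvee_i(l_i\times n_x)=(C\times\{x\},\sK)\dand(\bigvee_il_i)\times n_x=(C\times\{x\},\sK')\ ,
\]
where $\sK$ is generated by $C\times\{x\}$ and the $\sI_i\times PX$, and $\sK'$ is generated by $\sK$ and $C\times X$. For the family $l_i=[i]$ with $i<\lambda$, each member of $\sK$ has fewer than $\lambda$ points outside $C\times\{x\}$. So $\sK\ne\sK'$, and $X$ is not exponentiable.

For an arbitrary family and $\phi:W\times X\to V$ with $|V|<\lambda$, there is $C'\subseteq C$ with $|C'|<\lambda$ and $\phi(C'\times X)=\phi(C\times X)$. As $C'\times X\in\sK$, we get $\phi_\ast\sK=\phi_\ast\sK'$, and Lemma~\ref{lem:M}(2) applies.
\end{proof}

Both monads visibly preserve finite sets. In particular, the second one also rules out test algebras that depend on $X$, such as $TX$, $T(X\times X)$ or $TTX$.

\section{Applications}\label{sec:app}

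\subsection{Strict topological theories}\label{ssec:theory}
Let $\mS=(S,m,e)$ be a monad on $\Set$, $(Q,\otimes,k)$ a commutative unital quantale, and $\xi:SQ\to Q$ an $\mS$-algebra structure. For $\theta:D\to Q$ and $h:D\to Z$, put $\theta^\xi:=\xi\cdot S\theta$ and $h_!\theta(z):=\bigvee_{h(d)=z}\theta(d)$. These data form a \emph{strict topological theory} \cite{Hof} if
\begin{enumerate}[label=$(T_{\arabic*})$]
\item $S$ preserves weak pullbacks, and the naturality squares of $m$ are weak pullbacks;
\item $k:1\to Q$ and $\otimes:Q\times Q\to Q$ are $\mS$-algebra homomorphisms;
\item $\theta\mapsto\theta^\xi$ is monotone, and $(h_!\theta)^\xi=(Sh)_!(\theta^\xi)$.
\end{enumerate}
Subscripts will denote marginals: if $\pi:Z\to Y$ is an evident projection and $\fr z\in SZ$, then $\fr z_Y:=S\pi(\fr z)$.

Call $\varphi:SY\to Q$ \emph{unitary} if $\varphi^\xi(\fr Y)\le\varphi(m(\fr Y))$ for all $\fr Y\in SSY$ whose image in $S1$ is $e(\star)$. Let $TY$ be the pointwise ordered set of unitary maps. We identify $g:Y\to TW$ with a map $SW\times Y\to Q$, and write $v\delta_{\fr y}$ for the map with value $v$ at $\fr y$ and $\bot$ elsewhere. We use the following result (\cite[Section~IV.3]{HST}, applied to the lax extension constructed in \cite{Hof}). The formulas $\eta(y)=k\delta_{e(y)}$ and
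\begin{equation}\label{eq:kleisli}
g\sh(\varphi)(\fr w)=\bigvee\{g^\xi(\fr u)\otimes\varphi(\fr u_Y)\mid\fr u\in S(SW\times Y),\ m(\fr u_{SW})=\fr w\}
\end{equation}
define a powerset-enriched monad $\mT$, the (discrete) \emph{presheaf monad}, and $\Mon(\mT)$ is the category of $(\mS,Q)$-categories and $(\mS,Q)$-functors.

Unitary maps are closed under pointwise meets, and under precomposition with homomorphisms of free $\mS$-algebras. By $(T_3)$, the maps $v\delta_{\fr y}$ are unitary. Suppose that $g(y)=\theta(y)\delta_{\pi(y)}$ on a subset $D\subseteq Y$, with $\theta:D\to Q$ and $\pi:D\to SW$, and that $g(y)=\bot$ elsewhere. Then $(T_3)$ turns \eqref{eq:kleisli} into
\begin{equation}\label{eq:delta}
g\sh(\varphi)(\fr w)=\bigvee\{\theta^\xi(\fr d)\otimes\varphi(\fr d_Y)\mid\fr d\in SD,\ m\cdot S\pi(\fr d)=\fr w\}\ .
\end{equation}
In particular, $Th=(Sh)_!$. So $(\varphi,b)\in T_BY$ if and only if $\varphi(\fr y)\le\beta(\fr y_B,b)$ for all $\fr y\in SY$.

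\begin{ex}
The identity monad gives $Q$-enriched categories. The ultrafilter monad gives topological spaces for $Q=2$, and approach spaces for $Q=([0,\infty],\ge,+,0)$; in both cases $\xi$ takes limits. For the free-monoid monad and $Q=2$, with $\xi$ the conjunction, $TY$ is the set of languages over $Y$. No map into $T1$ separates the languages $\{yy'\}$ and $\{y'y\}$, so $T1$ is not initially dense by Lemma~\ref{lem:sep}.
\end{ex}

\subsection{Exponentiable $(\mS,Q)$-functors}
To treat several products at once, consider a monotone operation $\odot:Q\times Q\to Q$ with
\begin{gather*}
\bot\odot w=\bot\ ,\qquad k\le k\odot k\ ,\qquad(\theta\odot\theta')^\xi\le\theta^\xi\odot\theta'^\xi\ ,\\
(u\odot w)\otimes(u'\odot w')\le(u\otimes u')\odot(w\otimes w')\ .
\end{gather*}
Both $\wedge$ and $\otimes$ always qualify. For metric spaces, the last condition is the Mulholland inequality used in \cite{HP}. Given a homomorphism $p:(X,\alpha)\to(B,\beta)$, put
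\[
s_Y(\varphi,x)(\fr z):=\varphi(\fr z_Y)\odot\alpha(\fr z_X,x)\qquad(\fr z\in S(Y\times_BX))\ .
\]
This map is unitary by the third condition on $\odot$, and $(S_1)$ and $(S_2)$ are clear. Fix $x\in X$, $g:Y\to T_BW$, and $\varphi\in T_BY$ over $p(x)$. Write $Z:=W\times_BX$. The two sides of $(E_2)$, evaluated at $(\varphi,x)$ and then at $\fr z\in SZ$, are
\begin{align*}
K(g,\varphi,\fr z)&=\bigvee\{\ov g^\xi(\fr u)\otimes(\varphi(\fr u_Y)\odot\alpha(\fr u_X,x))\mid\fr u\in S(SZ\times(Y\times_BX)),\ m(\fr u_{SZ})=\fr z\}\ ,\\
L(g,\varphi,\fr z)&=g\sh(\varphi)(\fr z_W)\odot\alpha(\fr z_X,x)\ .
\end{align*}
By the last two conditions on $\odot$, each term of $K$ lies below
\[
\big(g^\xi(\fr u_{SW\times Y})\otimes\varphi(\fr u_Y)\big)\odot\big(\alpha^\xi(\fr u_{SX\times X})\otimes\alpha(\fr u_X,x)\big)\le L(g,\varphi,\fr z)\ .
\]
So $K\le L$, and $s$ is a lax strength. For $\odot=\wedge$, its lifting is the pullback along $p$. The next result therefore contains Theorem~\ref{thm:B}(1). To state it, let
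\[
R:=\{(\fr x,b,u)\in SX\times B\times Q\mid u\le\beta(Sp(\fr x),b)\}\ ,
\]
and define $\ell:R\times_BX\to Q$ by $\ell((\fr x,b,u),x'):=u\odot\alpha(\fr x,x')$.

\begin{thm}\label{thm:lax}
For the lifting defined by $p$ and $\odot$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is exponentiable;
\item $([X,T1],\conv)$ is a $\mT_B$-algebra.
\end{enumerate}
If $\odot$ preserves suprema in its first variable, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item for all $\fr r\in SR$, $x\in X$ and $v\le\beta(\fr r_B,p(x))$,
\[
(\xi(\fr r_Q)\otimes v)\odot\alpha(m(\fr r_{SX}),x)\le\bigvee_{\fr t\in S(R\times_BX),\ \fr t_R=\fr r}\ell^\xi(\fr t)\otimes(v\odot\alpha(\fr t_X,x))\ .
\]
\end{enumerate}
\end{thm}

\begin{proof}
The value of $\ov\eta(w,x)$ at $\fr z\in SZ$ is $\bot$ unless $\fr z_W=e(w)$. In that case, $(T_1)$ gives $\fr z'\in S(E_b\times_BX)$ over $e(\star)$ with $S\iota_w(\fr z')=\fr z$, where $b=p(x)$, and the value is $\alpha_b(\fr z',x)$. So $(E_1)$ holds, and (i) is equivalent to $L\le K$ for all data.

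Given $x,g,\varphi,\fr z$, put $D:=SZ\times Y$, a set over $B$ through $Y$, and $\theta(\fr z',y):=g(\fr z'_W,y)$. Using $(T_1)$ first for $m$ and then for $S$, every $\fr u\in S(SW\times Y)$ with $m(\fr u_{SW})=\fr z_W$ lifts to some $\fr d\in SD$ with $m(\fr d_{SZ})=\fr z$. Hence
\begin{equation}\label{eq:lifted}
g\sh(\varphi)(\fr z_W)=\bigvee\{\theta^\xi(\fr d)\otimes\varphi(\fr d_Y)\mid\fr d\in SD,\ m(\fr d_{SZ})=\fr z\}\ .
\end{equation}

(i)$\implies$(ii) is Theorem~\ref{thm:nec}.

(ii)$\implies$(i). For $C\subseteq Z$, let $\phi:Z\to T1$ be $\eta(\star)$ on $C$ and $\bot$ elsewhere. By \eqref{eq:delta}, the supremum of all values of $\phi\sh(\psi)$ is $\bigvee_{\fr c\in SC}\psi(\fr c_Z)$. So Lemma~\ref{lem:test} gives, for all data and all $C$,
\begin{equation}\label{eq:weak}
\textstyle\bigvee_{\fr c\in SC}L(g,\varphi,\fr c_Z)=\bigvee_{\fr c\in SC}K(g,\varphi,\fr c_Z)\ .
\end{equation}
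We now change the data so that only a given $\fr z$ contributes. Define $g':D\to T_BZ$ and $\varphi'\in T_BD$ over $p(x)$ by
\[
g'(\fr z',y):=\theta(\fr z',y)\delta_{\fr z'}\dand\varphi'(\fr d):=\varphi(\fr d_Y)\wedge(\top\delta_{\fr z})(m(\fr d_{SZ}))\ .
\]
The map $\varphi'$ is unitary by the closure properties in \ref{ssec:theory}. By \eqref{eq:delta} and \eqref{eq:lifted}, $(g')\sh(\varphi')$ has the value $g\sh(\varphi)(\fr z_W)$ at $\fr z$, and $\bot$ elsewhere. Let $\Delta:Z\to Z\times_BX$ be the graph of $\pi_X$. Then $L(g',\varphi',S\Delta(\fr z'))$ equals $L(g,\varphi,\fr z)$ for $\fr z'=\fr z$, and $\bot$ otherwise. As $K\le L$, equation \eqref{eq:weak} for $g'$, $\varphi'$ and the image of $\Delta$ gives
\[
L(g,\varphi,\fr z)=K(g',\varphi',S\Delta(\fr z))\ .
\]
Finally, $g'\le g\cdot(S\pi_W\times\pi_Y)$, $\varphi'\le\varphi\cdot S\pi_Y$ and $(\pi_W\times1)\cdot\Delta=1_Z$. So the projections $\pi_W:Z\to W$ and $\pi_Y:D\to Y$ send each term of $K(g',\varphi',S\Delta(\fr z))$ to a term of $K(g,\varphi,\fr z)$ that is at least as large. Thus $L\le K$.

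(i)$\implies$(iii). Take $W=X$, $Y=R$, $g(\fr x,b,u)=u\delta_{\fr x}$, $\varphi=v\delta_{\fr r}$ and $\fr z=S\Delta(m(\fr r_{SX}))$, where now $\Delta:X\to X\times_BX$ is the diagonal. By \eqref{eq:delta}, $L(g,\varphi,\fr z)$ is the left side of (iii). The term of $K$ indexed by $\fr u$ is $\bot$ unless $\fr u_R=\fr r$. Since $m(\fr u_{SZ})$ lies in the image of $S\Delta$, condition $(T_1)$ shows that $\fr u$ lies in the image of $S(S\Delta\times1)$. Moreover, $\ov g(S\Delta(\fr x'),t)\le\ell(t)$ for all $\fr x'\in SX$ and $t\in R\times_BX$. Hence $\ov g^\xi(\fr u)\le\ell^\xi(\fr u_{R\times_BX})$, and $K$ lies below the right side of (iii).

(iii)$\implies$(i). By \eqref{eq:lifted} and preservation of suprema, it suffices to show
\[
(\theta^\xi(\fr d)\otimes\varphi(\fr d_Y))\odot\alpha(\fr z_X,x)\le K(g,\varphi,\fr z)
\]
whenever $m(\fr d_{SZ})=\fr z$. Define $j:D\to R$ by $j(\fr z',y):=(\fr z'_X,b,\theta(\fr z',y))$ for $y$ over $b$. The left side above is that of (iii) for $\fr r:=Sj(\fr d)$ and $v:=\varphi(\fr d_Y)\le\beta(\fr r_B,p(x))$. By $(T_1)$, each $\fr t\in S(R\times_BX)$ over $\fr r$ lifts to some $\fr u\in S(D\times_BX)$ over $\fr d$. Now $D\times_BX=SZ\times(Y\times_BX)$ and $\ov g=\ell\cdot(j\times1)$. So the term indexed by $\fr t$ in (iii) is the term indexed by $\fr u$ in $K$.
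\end{proof}

\subsection{Interpolation conditions}
Assume from now on that $\odot$ preserves suprema in each variable and is an $\mS$-algebra homomorphism. Then $\ell^\xi(\fr t)=\xi(\fr t_Q)\odot\alpha^\xi(\fr t_{SX\times X})$. The set $R\times_BX$ is the pullback of $R\to SX\times B$ along $1\times p$. So with $\fr q:=\fr r_{SX\times B}$ and $u:=\xi(\fr r_Q)$, condition $(T_1)$ turns the inequality in (iii) into
\begin{equation}\label{eq:interp}
(u\otimes v)\odot\alpha(m(\fr q_{SX}),x)\le\bigvee_{\fr a\in S(SX\times X),\ S(1\times p)(\fr a)=\fr q}(u\odot\alpha^\xi(\fr a))\otimes(v\odot\alpha(\fr a_X,x))\ .
\end{equation}
As usual, $\hat S\alpha(\fr X,\fr x)$ denotes the supremum of the $\alpha^\xi(\fr a)$ over all $\fr a$ with marginals $\fr X$ and $\fr x$.

\begin{cor}\label{cor:objects}
Let $(X,\alpha)$ be an $(\mS,Q)$-category.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(-)\otimes X$ has a right adjoint if and only if $X$ is core-compact, that is,
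\[
\textstyle\alpha(m(\fr X),x)=\bigvee_{\fr x\in SX}\hat S\alpha(\fr X,\fr x)\otimes\alpha(\fr x,x)
\]
for all $\fr X\in SSX$ and $x\in X$.
\item Suppose that all maps $1\to Q$ are $\mS$-algebra homomorphisms, as is the case if $S1=1$. Then $(-)\odot X$ has a right adjoint if and only if
\[
\textstyle(u\otimes v)\odot\alpha(m(\fr X),x)\le\bigvee_{\fr x\in SX}(u\odot\hat S\alpha(\fr X,\fr x))\otimes(v\odot\alpha(\fr x,x))
\]
for all $\fr X\in SSX$, $x\in X$ and $u,v\in Q$.
\end{enumerate}
\end{cor}

\begin{proof}
For $B$ terminal, $R=SX\times Q$ and \eqref{eq:interp} is the inequality in (2). A pair $(\fr X,u)$ comes from $\fr r=S\langle1,u\rangle(\fr X)$ whenever $u:1\to Q$ is a homomorphism. This proves (2). For $\odot=\otimes$, the case $u=v=k$ always occurs and implies all others. The reverse inequality in (1) is $\alpha\circ\alpha\le\alpha$.
\end{proof}

Sufficiency in (1) is \cite[Theorem~6.5]{Hof}, and the case of topological spaces is due to Pisani \cite{Pis}. For $\odot=\wedge$, the inequality in (2) is the sufficient condition of \cite[Theorem~3.1]{CHR}. Its instances include the criterion of \cite{HS} for approach spaces, and, for general $\odot$, the inequality of \cite[Section~2]{HP} for metric spaces.

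\subsection{Approach spaces and topological spaces}
Let $\mS$ be the ultrafilter monad. In the next statement, $[0,\infty]$ has its usual order, and an approach space is given by its convergence distance $\alpha:SX\times X\to[0,\infty]$.

\begin{cor}\label{cor:App}
A non-expansive map $p:(X,\alpha)\to(B,\beta)$ of approach spaces is exponentiable if and only if, for every ultrafilter $\fr q$ on $SX\times B$, every $x\in X$, and all
\[
u\ge\lim\nolimits_{\fr q}\beta\cdot(Sp\times1)\dand v\ge\beta(\fr q_B,p(x))\ ,
\]
one has
\[
\inf_{\fr a}\big(\max\{u,\lim\nolimits_{\fr a}\alpha\}+\max\{v,\alpha(\fr a_X,x)\}\big)\le\max\{u+v,\ \alpha(m(\fr q_{SX}),x)\}\ ,
\]
where $\fr a$ ranges over the ultrafilters on $SX\times X$ that $1\times p$ maps to $\fr q$.
\end{cor}

\begin{proof}
The operation $\max$ is continuous and preserves infima in each variable, so \eqref{eq:interp} applies. Every pair $(\fr q,u)$ that comes from some $\fr r\in SR$ satisfies the stated bound on $u$. Conversely, a pair that satisfies the bound comes from the image of $\fr q$ under $(\fr x,b)\mapsto(\fr x,b,\max\{u,\beta(Sp(\fr x),b)\})$.
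\end{proof}

For a continuous map $p$, condition \eqref{eq:interp} reads as follows. Suppose that $\fr q$ is concentrated on $\{(\fr x,b)\mid Sp(\fr x)\to b\}$, that $\fr q_B\to p(x)$, and that $m(\fr q_{SX})\to x$. Then $\fr q$ lifts to an ultrafilter $\fr a$ that is concentrated on the convergence relation of $X$ and has $\fr a_X\to x$. The idea of describing exponentiable maps by ultrafilter interpolation is due to \cite{CHT}. The last example shows that $\fr q$ has to be lifted as a whole, and that lifting its two marginals is not enough.

\begin{ex}
Let $N=\{x_i\mid i\in\mathbb N\}$. Give $B:=N\cup\{y_i\mid i\in\mathbb N\}\cup\{\infty\}$ the topology generated by the sets $\{x_i\}$, $N\cup\{y_i\}$ and $N\cup\{y_j\mid j\ge i\}\cup\{\infty\}$. Let $X$ be the same set with the additional open sets $(N\setminus\{x_i\})\cup\{y_i\}$, and let $p$ be the identity map. The two convergence relations differ exactly in the pairs $(e(x_i),y_i)$. A free ultrafilter $\fr q$ on these pairs violates the condition at $x=\infty$, so $p$ is not exponentiable.

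On the other hand, let $(\fr q,x)$ satisfy the hypotheses of the condition. Then $\fr q_B\to x$ also holds in $X$: otherwise $\fr q_B=e(x_i)$ and $x=y_i$, which forces $m(\fr q_{SX})=e(x_i)\not\to x$. If $\fr q$ is not concentrated on the exceptional pairs, take $\fr a=\fr q$. If it is, then it comes from an ultrafilter $\fr n$ on $\mathbb N$. This $\fr n$ is free, since $\fr n=e(i)$ would again force $x=y_i$ and $m(\fr q_{SX})=e(x_i)$. The Fubini product of $\fr n$ with itself avoids the diagonal. Its image $\fr a$ under $(i,j)\mapsto(e(x_i),y_j)$ is therefore concentrated on the convergence relation of $X$, and it has the same marginals as $\fr q$.
\end{ex}

\end{document}
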